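# Sharp thermalization times in 1D fragmented dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long a constrained chain of length $L$ takes to thermalize when one end is coupled to an infinite-temperature bath. Wang *et al.* conjectured that this time $t_{\rm th}$ is exponential in $L$ whenever the largest Krylov sector is an exponentially small fraction $1/\Lambda$ of Hilbert space. For constraints based on hyperbolic groups, they obtained a lower bound with an unspecified rate. We prove that $t_{\rm th}\le\Lambda e^{o(L)}$ for every finitely presented group, and that $t_{\rm th}\ge\Lambda^{\min(1,4/Q)-o(1)}$ for a hyperbolic group of conformal dimension $Q$. The exponent is therefore exactly one for $Q\le4$, which includes random few-relator groups. For every integer $Q>4$, the exponent $4/Q$ is optimal. For deep circuits we determine $t_{\rm th}$ up to constants for free groups, surface groups, and the pair-flip and $tJ_z$ models. The upper bound also shows that no amenable group gives exponentially slow thermalization.

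## I. Introduction and overview

Local constraints can split a many-body Hilbert space $\mathcal H$ into exponentially many dynamically disconnected Krylov sectors [1]. A bath at one end of the chain can reconnect the sectors, but it may do so very slowly. Han, Chen and Lake proved an exponential lower bound on the thermalization time of the pair-flip model [2]. Wang, Balasubramanian, Han, Lake, Chen and Yang [3] then proposed that such slowness can be read off from the size of the largest sector, through
$$
\Lambda_L=|\mathcal H|/|\mathcal K_{\max}| .
$$
They conjectured that $t_{\rm th}$ is at least exponential in $L$ whenever $\Lambda_L$ is.

The most general result of Ref. [3] concerns the group dynamics of Ref. [4]. For a hyperbolic group it gives $t_{\rm th}\ge e^{\xi L}$, with some $\xi>0$ that is not related to $\Lambda_L$. The background is the theorem of Frączyk and van Limbeek that heat kernels are not uniform expanders [5]. Li *et al.* subsequently analyzed impurities in fragmented chains using approximately conserved operators [6]. Recently Rubin proved exponential lower bounds, including for typical basis states, in chains that conserve a matrix product [7].

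In this paper we ask how $t_{\rm th}$ actually depends on $\Lambda_L$. Our main result is that, for a non-elementary hyperbolic group whose boundary has conformal dimension $Q$,
$$
\Lambda_L^{\min(1,4/Q)-o(1)}\le t_{\rm th}\le\Lambda_L^{1+o(1)},
$$
and that the exponent on the left cannot be improved. For a generic group constraint the two sides agree. To our knowledge, neither the matching upper bound nor the dependence on $Q$ was known. The table lists some consequences. In it, $\rho$ is the spectral radius of the random walk on the group (on a regular tree, for the pair-flip model).

| Constraint | Status in Refs. [2,3] | This work |
|---|---|---|
| Hyperbolic, $Q\le4$; random few-relator | $\ge e^{\xi L}$ | $\rho^{-L+o(L)}$ |
| Hyperbolic, $Q>4$ | $\ge e^{\xi L}$ | $\ge\rho^{-4L/Q+o(L)}$, optimal* |
| Free and surface groups | $\ge e^{\xi L}$ | $\Theta(L^{3/2}\rho^{-L})$* |
| Pair flip, even $L$ | lower bound | $\Theta(L^{3/2}\rho^{-L})$* |
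| $tJ_z$ | $\ge c\,3^L$ | $\Theta(3^L)$* |
| Amenable groups | open | $e^{o(L)}$ |
| $BS(1,2)$ | possibly exponential | $e^{O(L^{1/3})}$* |
| Polynomial growth | conjectured polynomial | ${\rm poly}(L)$* |

*Starred upper bounds are for the deep-circuit model of Ref. [3]. All other statements also hold for local circuits.*

Two mechanisms are at work. The bath can erase any word one letter at a time, and the entropic cost of doing so is set by the size of the vacuum sector. This gives the upper bound. In the other direction, a function on the group with $p$-summable gradient defines an almost conserved observable. Hölder's inequality bounds its decay rate by a norm of the distribution of sector sizes.

Section II defines the models, Sec. III states the theorems, and Sec. IV applies them to examples. The main proofs are in Sec. V, and Sec. VI discusses what remains open. The appendices treat fragile fragmentation, local circuits, the optimality of $4/Q$, and non-hyperbolic groups.

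## II. General setup

### A. Constraints and the vacuum sector

Basis states are words $w=w_1\cdots w_L$ over an alphabet $\mathcal A$ of $d\ge2$ letters. A constraint of range $r$ is a finite list of reversible moves $u\leftrightarrow u'$, with $|u|=|u'|\le r$, that may be applied at any position. We write $w\sim w'$ if the two words are related by moves. The equivalence classes are the Krylov sectors.

A letter $\mathtt e$ is a *vacancy* if $a\mathtt e\sim\mathtt ea$ for every letter $a$. The *vacuum sector* $\mathcal V_n$ is the sector of $\mathtt e^n$, and we set
$$
\kappa_n=|\mathcal V_n|/d^n,\qquad\kappa_0=1 .
$$
Every $z\in\mathcal V_n$ satisfies $az\sim za$. Concatenation gives $\kappa_{n+m}\ge\kappa_n\kappa_m$, and clearly $\kappa_n\ge d^{-n}$.

### B. Model of dynamics

One time step is a bulk channel followed by complete depolarization $\mathcal N$ of site $L$. We use the two bulk channels of Ref. [3].

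- In the *deep circuit*, the bulk channel $\Pi$ makes the state maximally mixed within each sector.
- In the *local circuit*, it consists of $r$ layers of Haar-averaged gates. Each gate $\Pi_W$ acts like $\Pi$ on a window $W$ of $r$ sites. Layer $i$ contains the windows starting at sites congruent to $i$ modulo $r$.

The thermalization time $t_{\rm th}$ is the first time at which $\|\sigma(t)-\mathbb 1/|\mathcal H|\|_1<1/2$ for every initial state $\sigma$ supported in one sector.

Our lower bounds hold in a stronger sense. Let $\sigma_w(t)$ be the state evolved from the word $w$. We say that *typical states survive until* $\tau_L$ if, whenever $t_L/\tau_L\to0$,
$$
\mathbb E_w\big\|\sigma_w(t_L)-\mathbb 1/|\mathcal H|\big\|_1\to2 .
$$
Here and below $w$ is uniformly random. This property implies $t_{\rm th}\ge c\,\tau_L$ for large $L$.

In both circuits the state is diagonal after one step, and its diagonal follows a Markov chain. The maps $\mathcal N$, $\Pi$ and $\Pi_W$ act on functions of $w$ as orthogonal projections for the norm $\|f\|^2=\mathbb Ef(w)^2$. Define
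$$
\mathcal E(f)=\|f-\mathcal Nf\|^2=\tfrac12\,\mathbb E\,[f(ua)-f(ua')]^2,
$$
where $u\in\mathcal A^{L-1}$ and $a,a'\in\mathcal A$ are independent and uniform. Since $a'=\mathtt e$ with probability $1/d$,
$$
\mathbb E\,[f(ua)-f(u\mathtt e)]^2\le2d\,\mathcal E(f).\tag{1}
$$

### C. Group dynamics

Let $G$ be a finitely presented group. The alphabet is a finite symmetric generating set containing the identity $\mathtt e$, with repetitions allowed. Two blocks of equal length at most $r$ are related by a move if they have the same product.

We take $r\ge2$ large enough that these moves present $G$. Thus for each $n$ there is a finite $m(n)$ such that
$$
z\,\mathtt e^{m(n)}\sim\mathtt e^{n+m(n)}
$$
for every length-$n$ word $z$ with trivial product. Extra vacancies may really be needed, which is the fragile fragmentation of Ref. [4]. We call the constraint *complete* if one can take $m(n)=0$ for all $n$.

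A hyperbolic group gives a complete constraint once $r$ is large enough. Indeed, every nonempty word with trivial product contains a subword of bounded length that can be shortened (Dehn's algorithm [8]).

The product $X_n$ of $w_1,\dots,w_n$ is a lazy symmetric random walk on $G$. Let $\nu_n$ be its law, and let $Pf(g)=d^{-1}\sum_af(ga)$. We use Kesten's results [9]: the spectral radius satisfies
$$
\rho=\|P\|_{\ell^2\to\ell^2}=\lim_n\nu_n(e)^{1/n},
$$
and $\rho<1$ exactly when $G$ is non-amenable.

Cauchy–Schwarz gives $\max_g\nu_{2n}(g)=\nu_{2n}(e)$, and laziness gives $\nu_{n+1}\ge\nu_n/d$. Hence
$$
\kappa_L\le1/\Lambda_L\le\max_g\nu_L(g)\le d\,\nu_L(e).\tag{2}
$$

**Lemma 1.** *For every finitely presented group, $\kappa_L^{1/L}\to\rho$. Consequently $\Lambda_L=\rho^{-L}e^{o(L)}$, and the dynamics is exponentially fragmented if and only if $G$ is non-amenable.*

The last equivalence was derived in Ref. [3] under an additional assumption. Appendix A proves the lemma without it.

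## III. The thermalization exponent

### A. Main statement

For a hyperbolic group, $Q$ denotes the Ahlfors regular conformal dimension of its Gromov boundary. For example, the fundamental group of a closed hyperbolic $n$-manifold has $Q=n-1$. We write $\beta_1^{(2)}(G)$ for the first $\ell^2$-Betti number.

**Theorem 1.**

*(a) Let $G$ be a non-elementary hyperbolic group, with any generating set. For both deep and local circuits,*
$$
\frac4{\max(4,Q)}\le\liminf_{L\to\infty}\frac{\ln t_{\rm th}}{\ln\Lambda_L}\le\limsup_{L\to\infty}\frac{\ln t_{\rm th}}{\ln\Lambda_L}\le1 .
$$

*(b) For each integer $Q\ge5$ and each $\varepsilon>0$, there is a hyperbolic group of conformal dimension $Q$, with a constraint of range three, whose deep circuit has $t_{\rm th}\le\Lambda_L^{4/Q+\varepsilon}$ for all large $L$.*

*(c) Let $G$ be any finitely presented group with $\beta_1^{(2)}(G)>0$. Then $t_{\rm th}=\Lambda_L^{1+o(1)}$ for both circuits. If the constraint is complete, the deep circuit has $t_{\rm th}=\Theta(\Lambda_L)$.*

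Parts (a) and (c) follow from the next two theorems. Part (b) is proved in Appendix C.

### B. Upper and lower bounds

The upper bound needs no group structure.

**Theorem 2.** *Consider any constraint with a vacancy.*

*(a) For the deep circuit, with $C$ depending only on $d$,*
$$
t_{\rm th}\le C\sum_{m=1}^LS_m^2,\qquad S_m=\sum_{j=0}^{m-1}\kappa_j^{-1/2}.
$$

*(b) For the local circuit and each fixed $n\ge r$, we have $t_{\rm th}\le C_nL^5\kappa_n^{-L/n}$ for $L>n$.*

*(c) For group dynamics, both circuits have $t_{\rm th}\le\rho^{-L}e^{o(L)}$. If $G$ is non-amenable and the constraint is complete, the deep circuit has $t_{\rm th}\le C\Lambda_L$.*

For $f:G\to\mathbb R$, let $|\nabla f|(g)=\max_{a\in\mathcal A}|f(ga)-f(g)|$. The first $\ell^p$-cohomology $\ell^pH^1(G)$ is nonzero precisely when some $f$ has $|\nabla f|\in\ell^p(G)$ but $f\notin\ell^p(G)+\mathbb R$.

**Theorem 3.** *Suppose that $G$ is non-amenable and $\ell^pH^1(G)\ne0$ for some $2\le p<\infty$. Then typical states survive until*
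$$
\tau_L=1/\|\nu_L\|_{p/(p-2)},
$$
*where the norm is taken in $\ell^{p/(p-2)}(G)$, or in $\ell^\infty(G)$ if $p=2$. This holds for any sequence of unital bulk channels that conserve the sector projectors. In particular, it holds for individual circuit realizations and for constrained Hamiltonian evolution between applications of the bath.*

*Proof of Theorem 1(a,c).* We use two known facts.

1. A non-elementary hyperbolic group is non-amenable, and has $\ell^pH^1\neq0$ for all $p>\max(1,Q)$ [10].
2. If $\beta_1^{(2)}(G)>0$, then $G$ is non-amenable and $\ell^2H^1(G)\ne0$ [11].

We have $\|\nu_L\|_1=1$ and $\|\nu_L\|_2\le\rho^L$. Interpolating between these gives
$$
\|\nu_L\|_{p/(p-2)}\le\rho^{4L/p}\qquad(p\ge4).\tag{3}
$$
Apply Theorem 3 and let $p$ decrease to $\max(4,Q)$. With Lemma 1, this gives the lower bound in (a).

For (c), take $p=2$. By Eq. (2), $\tau_L\ge1/(d\,\nu_L(e))$. This is $\Lambda_L^{1+o(1)}$ in general, and is at least $\Lambda_L/d$ for a complete constraint. All the upper bounds come from Theorem 2(c). ∎

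The number four comes from Eq. (3). The decay rate of an observable is quadratic in its gradient, and $\rho$ controls the $\ell^2$ norm of $\nu_L$. The two pair exactly when the gradient lies in $\ell^4$.

## IV. Examples

### A. Generic and low-dimensional groups

Fix the numbers of generators (at least two) and relators, and choose random cyclically reduced relators of length at most $\ell$. With probability tending to one as $\ell\to\infty$, the group is non-elementary hyperbolic with $Q=2+o(1)$ [12]. A generic group constraint therefore has
$$
t_{\rm th}=(|\mathcal H|/|\mathcal K_{\max}|)^{1+o(1)}.
$$
The same holds for closed hyperbolic manifolds of dimension at most five. Appendix C shows that it can fail in every higher dimension.

Non-elementary hyperbolic groups have $\nu_L(e)=\Theta(L^{-3/2}\rho^L)$ [13]. For a complete constraint with $Q<4$, we may use Theorem 3 with $p=4$ and $\|\nu_L\|_2^2=\nu_{2L}(e)$. The deep circuit then obeys
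$$
c\,L^{3/4}\rho^{-L}\le t_{\rm th}\le C\,L^{3/2}\rho^{-L}.
$$

A presentation with at least two more generators than relators has $\beta_1^{(2)}>0$ [11]. This covers non-abelian free groups and orientable surface groups of genus at least two. For these groups, with a complete constraint, Theorem 1(c) gives $t_{\rm th}=\Theta(L^{3/2}\rho^{-L})$. Typical states survive until the same scale.

### B. The $tJ_z$ and pair-flip models

In the $tJ_z$ model the hole is a vacancy, and $\kappa_n=3^{-n}$. Theorem 2(a) gives $t_{\rm th}\le C\,3^L$, which matches the lower bound of Ref. [3].

The pair-flip model has moves $aa\leftrightarrow bb$ on $N\ge3$ colors. It has no one-site vacancy, but a pair of equal letters serves the same purpose. In Sec. V D we show that, for deep circuits and even $L$,
$$
t_{\rm th}=\Theta\big(L^{3/2}\rho_N^{-L}\big),\qquad\rho_N=2\sqrt{N-1}/N .\tag{4}
$$

### C. Amenable groups

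Reference [3] asks whether an amenable group can thermalize exponentially slowly, and suggests $BS(1,2)$ as a candidate. It also conjectures polynomial thermalization for groups of polynomial growth.

**Corollary 1.** *If $G$ is amenable, both circuits have $t_{\rm th}\le e^{o(L)}$. The deep circuit has $t_{\rm th}\le{\rm poly}(L)$ if $G$ has polynomial growth, and $t_{\rm th}\le e^{O(L^{1/3})}$ if $G=BS(1,2)$.*

The first statement is Theorem 2(c) with $\rho=1$. The others are proved in Appendix A. The first statement holds even for groups such as $BS(1,2)$, whose local dynamics *without* a bath needs exponential time to connect some states [4].

### D. Beyond hyperbolic groups

**Corollary 2.** *Suppose that the finitely presented group $G$ is linear over some field, or acts non-elementarily by isometries on a separable geodesic hyperbolic space. For either circuit, $t_{\rm th}$ is exponential in $L$ if and only if the dynamics is exponentially fragmented. In that case, typical states survive until $e^{cL}$ for some $c>0$.*

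The lower bound for linear groups is of the kind obtained by Rubin [7], and we do not claim it as new. The converse is new and comes from Theorem 2. Appendix D gives the proof.

## V. Proofs

### A. Erasing a word

We combine a path comparison with a Nash-type inequality. Both are standard tools for Markov chains [14]. The point specific to fragmented dynamics is that the erased part of the chain can be in any state of the vacuum sector.

Let $f$ be constant on sectors, and put $f_k(w)=f(w_1\cdots w_k\mathtt e^{L-k})$.

**Lemma 2.** *For $0\le k<L$, we have $\|f-f_k\|^2\le2d\,S_{L-k}^2\,\mathcal E(f)$.*

*Proof.* Let $1\le i\le L$. For every $z\in\mathcal V_{L-i}$,
$$
f_i(w)=f(w_1\cdots w_{i-1}\,z\,w_i),\qquad f_{i-1}(w)=f(w_1\cdots w_{i-1}\,z\,\mathtt e).
$$
Thus $\|f_i-f_{i-1}\|^2$ is the expectation in Eq. (1), conditioned on the last $L-i$ letters of $u$ forming a word of $\mathcal V_{L-i}$. This event has probability $\kappa_{L-i}$, so
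$$
\|f_i-f_{i-1}\|\le\kappa_{L-i}^{-1/2}\sqrt{2d\,\mathcal E(f)} .
$$
Sum over $k<i\le L$ and use $f_L=f$. ∎

*Proof of Theorem 2(a).* Let $h_0$ be the density, relative to the uniform measure, after the first bulk step. Put $M=\Pi\mathcal N\Pi$ and $h_t=M^th_0$. The density after $t+1$ steps is $\mathcal Nh_t$. Its distance from equilibrium is at most $\sqrt{V_t}$, where $V_t={\rm Var}\,h_t$ and $V_0\le d^L$.

Since $0\le M\le1$ as an operator,
$$
V_t-V_{t+1}=\langle h_t,(1-M^2)h_t\rangle\ge\langle h_t,(1-M)h_t\rangle=\mathcal E(h_t).\tag{5}
$$

Let $E_k$ denote conditional expectation given the first $k$ letters. As $h_t\ge0$ has mean one, $E_kh_t\le d^k$, and so ${\rm Var}(E_kh_t)\le d^k-1$. Moreover, $E_kh_t$ is the best approximation to $h_t$ by a function of the first $k$ letters. Lemma 2 therefore yields
$$
V_t\le d^k-1+T_k\,\mathcal E(h_t),\qquad T_k=2d\,S_{L-k}^2 .
$$
Together with Eq. (5), this gives
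$$
V_{t+1}-(d^k-1)\le(1-1/T_k)\,[V_t-(d^k-1)] .
$$

The variance thus falls from at most $2d^{k+1}$ to at most $2d^k$ within $\lceil T_k\ln2d\rceil$ steps. Applying this for $k=L-1,\dots,0$ brings it down to $2$. A further $\lceil T_0\ln9\rceil$ steps bring it below $1/4$. The total time is at most $C\sum_kT_k$. ∎

Part (b) is proved in Appendix B.

*Proof of Theorem 2(c).* The first claim follows from (a), (b) and Lemma 1, taking $n$ arbitrarily large in (b).

For a complete constraint, $\kappa_j=\nu_j(e)$. For even $j\le L$,
$$
\nu_L(e)=\langle\nu_{j/2},P^{L-j}\nu_{j/2}\rangle\le\rho^{L-j}\nu_j(e).
$$
By laziness, the same bound holds for odd $j$ with an extra factor $d$. If $\rho<1$, the sums in (a) are therefore geometric, and $S_m^2\le C\rho^{L-m}/\nu_L(e)$. This gives $t_{\rm th}\le C/\nu_L(e)\le Cd\,\Lambda_L$ by Eq. (2). ∎

### B. Slow observables

We next turn almost conserved operators into lower bounds, in the spirit of Refs. [6,7]. Functions of $w$ are identified with diagonal operators. The norm $\|\cdot\|$ extends to the normalized Hilbert–Schmidt norm.

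**Lemma 3.** *Let $F$ be constant on sectors, and let $F(t)$ be its Heisenberg evolution for any bulk channels allowed in Theorem 3. Then $\|F(t)-F\|^2\le t\,\mathcal E(F)$.*

*Proof.* Write the evolving operator as $F+U$. The adjoint of a bulk channel fixes $F$. It also contracts the norm, because it is unital, trace preserving and completely positive. Hence it does not increase $\|U\|$.

The bath is an orthogonal projection on operators, and it sends $U$ to $\mathcal NU-(F-\mathcal NF)$. These two terms are orthogonal, so $\|U\|^2$ grows by at most $\mathcal E(F)$. ∎

**Lemma 4.** *Let $\mathbf f$ map $G$ into a complete separable metric space, and suppose that*
$$
\mathbb E\,{\rm dist}\big(\mathbf f(X_L),\mathbf f(X_{L-1})\big)^2\le\epsilon_L^2 .
$$
*If $\mathbf f(X_L)$ converges in law to a measure $\mu$ without atoms, then typical states survive until $\epsilon_L^{-2}$.*

*Proof.* Fix $\eta>0$. Each point $y$ has a radius $\delta>0$ with $\mu(B(y,2\delta))<\eta$. By separability, finitely many of the smaller open balls $B(y_j,\delta_j)$ cover mass greater than $1-\eta$.

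Choose Lipschitz functions $0\le\phi_j\le1$ that equal one on $B(y_j,\delta_j)$ and vanish outside $B(y_j,2\delta_j)$. The observables $F_j=\phi_j(\mathbf f(X_L))$ are constant on sectors. Since $\phi_j(\mathbf f(X_{L-1}))$ does not depend on the last letter, $\mathcal E(F_j)\le C_\eta\epsilon_L^2$.

If $t_L\epsilon_L^2\to0$, Lemma 3 gives
$$
\mathbb E_w\big|{\rm Tr}[\sigma_w(t_L)F_j]-F_j(w)\big|^2\le\|F_j(t_L)-F_j\|^2\to0 .
$$
For large $L$, every $F_j$ has equilibrium expectation below $\eta$. Also, a fraction exceeding $1-\eta$ of the words have $F_j(w)=1$ for some $j$.

For a fraction at least $1-2\eta$ of the words, some $F_j$ therefore has expectation at least $1-\eta$ at time $t_L$. These states are at distance at least $2(1-2\eta)$ from equilibrium. Let $\eta\to0$. ∎

### C. Observables from $\ell^p$-cohomology

That such functions have boundary values along the random walk is a known idea [15]. We need the rate of convergence and the absence of atoms.

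*Proof of Theorem 3.* Choose $f$ with $|\nabla f|\in\ell^p$ and $f\notin\ell^p+\mathbb R$. Its gradient is bounded, so $f$ grows at most linearly in the word length $|\cdot|$.

Choose weights $c_h>0$ with $\sum_{h\in G}c_h^2(1+|h|)^2<\infty$, and set
$$
\mathbf f(g)=\big(c_hf(hg)\big)_{h\in G}\in\ell^2(G).
$$
Left translation preserves the $\ell^p$ norm of the gradient. By Hölder's inequality,
$$
\mathbb E\|\mathbf f(X_n)-\mathbf f(X_{n-1})\|_2^2\le\sum_hc_h^2\sum_g\nu_n(g)\,|\nabla f|(hg)^2\le C\|\nu_n\|_{p/(p-2)} .
$$
The right side decays exponentially. This follows from Eq. (3) for $p\ge4$, and from $\|\nu_n\|_2\le\rho^n$ for $p\le4$. Hence $\mathbf f(X_n)$ converges almost surely and in mean square. By Lemma 4, it suffices to show that the random function
$$
\xi(h)=\lim_nf(hX_n)
$$
has a law without atoms.

Suppose it has an atom, and let $\zeta$ be an atom of maximal mass $m$. Given the first $n$ letters, $\xi(h)=\xi'(hX_n)$, where $\xi'$ is an independent copy of $\xi$. Right multiplication by $X_n$ is a bijection of $G$, so
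$$
\Pr(\xi=\zeta\mid w_1,\dots,w_n)\le m .
$$
By Lévy's zero–one law, the left side tends to one almost surely on the event $\{\xi=\zeta\}$. Thus $m=1$. Conditioning on the first letter now gives $\zeta(h)=\zeta(ha)$ for all $h$ and $a$, so $\zeta$ is a constant function.

On the other hand, $\zeta(h)=\lim_n\mathbb Ef(hX_n)=\lim_nP^nf(h)$, and
$$
P^nf-f=\sum_{k=0}^{n-1}P^k(Pf-f).
$$
Here $Pf-f\in\ell^p$. Interpolating between $\ell^2$ and $\ell^\infty$ gives $\|P\|_{\ell^p\to\ell^p}\le\rho^{2/p}<1$. The series therefore converges in $\ell^p$, and $\zeta-f\in\ell^p$. This contradicts the choice of $f$. ∎

### D. The pair-flip model

For even $L$, regard pairs of sites as letters. The pair $11$ is a vacancy, since $11a\sim aaa\sim a11$. The bath acts on only half of the last pair. However, $uxx\sim u11$, so every $f$ that is constant on sectors satisfies
$$
\mathbb E[f(uxy)-f(u11)]^2=\mathbb E[f(uxy)-f(uxx)]^2\le2N\,\mathcal E(f).
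$$
This replaces Eq. (1), and the proof of Theorem 2(a) is otherwise unchanged.

Words are walks on the $N$-regular tree, and the vacuum sector consists of the closed walks. On $n$ pairs, $\kappa_n=\Theta(n^{-3/2}\rho_N^{2n})$ [9]. Summing gives $t_{\rm th}\le C/\kappa_{L/2}$.

For the reverse inequality we use the bottleneck of Ref. [2]. Let $F$ indicate that the walk ends in a fixed branch at the root. The bath can change $F$ only if the walk is adjacent to the root at time $L-1$. Hence $\mathcal E(F)\le N\kappa_{L/2}$.

We have $c\le\mathbb EF\le1/3$. At time $t_{\rm th}$, every diagonal entry of $F(t)$ is within $1/4$ of $\mathbb EF$, so $\|F(t_{\rm th})-F\|^2\ge c'$. Lemma 3 gives $t_{\rm th}\ge c''/\kappa_{L/2}$, which proves Eq. (4).

## VI. Discussion

For group constraints, the size of the largest sector always bounds the thermalization time from above. For generic group constraints it fixes the exponential rate. For hyperbolic groups of large conformal dimension, the boundary geometry can allow the bath to act exponentially faster than this.

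*Larger conformal dimension.* For $Q>4$ we have found the best bound in terms of $Q$ and $\Lambda_L$, at least at integer $Q$. We have not computed the rate for each generating set. The norms in Theorem 3 retain more information than Eq. (3) and may be the right quantities for this.

*Prefactors.* For $Q<4$ and $\beta_1^{(2)}=0$, our deep-circuit bounds differ by a factor $L^{3/4}$. For local circuits we determine only the exponential rate.

*Other dynamics and constraints.* Our lower bounds allow coherent bulk evolution, whereas the upper bounds use circuit averaging. We make no claim about the conjecture of Ref. [3] for arbitrary non-amenable groups or arbitrary constraints.

## Appendix A: Fragile fragmentation

*Proof of Lemma 1.* By supermultiplicativity, $\lim\kappa_L^{1/L}$ exists, and by Eq. (2) it is at most $\rho$.

Fix $n$, and let $z_1,\dots,z_k$ be length-$n$ words with trivial product. Then $z_1\cdots z_k\mathtt e^{m(n)}$ lies in the vacuum sector, because the same $m(n)$ vacancies can be used to erase $z_k,\dots,z_1$ in turn. Thus
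$$
\kappa_{kn+m(n)}\ge d^{-m(n)}\nu_n(e)^k .
$$
Letting $k\to\infty$ and then $n\to\infty$ proves the lower bound. Equation (2) gives the statement about $\Lambda_L$. ∎

*Proof of Corollary 1.* Groups of polynomial growth are virtually nilpotent, and both they and $BS(1,2)$ have linear filling length [16]. This means that $m(n)\le Bn$ for a constant $B$. We follow the block construction in Appendix B of Ref. [3].

A random word of length $n$ has fewer than $n/2d$ vacancies with probability at most $e^{-cn}$. For amenable $G$ and large $n$, the words with trivial product and at least $n/2d$ vacancies therefore have probability at least $\nu_n(e)/2$.

Concatenate $k=\lceil2dB\rceil+1$ such words. Each block can be erased using the vacancies of the other blocks. Hence, for large $L$,
$$
\kappa_L\ge d^{-k}\big(\nu_{\lfloor L/k\rfloor}(e)/2\big)^k .
$$
The return probability is at least an inverse polynomial for groups of polynomial growth, and at least $e^{-Cn^{1/3}}$ for $BS(1,2)$ [9]. Theorem 2(a) gives $t_{\rm th}\le CL^3\max_{j\le L}\kappa_j^{-1}$, which finishes the proof. ∎

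## Appendix B: Local circuits

Here we prove Theorem 2(b). Let $f$ be any function of words. Let $\delta$ be the maximum of $\|f-\mathcal Nf\|$ and of $\|f-\Pi_Wf\|$ over all windows $W$. Call a random word *$B$-spread* if each of its values has probability at most $Bd^{-L}$.

**One rearrangement.** Suppose that $v$ is $B$-spread, and that $v'$ is obtained from $v$ by moves inside a fixed interval $I$ of $n+1$ sites. We claim that
$$
\big(\mathbb E[f(v)-f(v')]^2\big)^{1/2}\le C_n\sqrt B\,\delta .\tag{B1}
$$
A move in $W$ leaves $\Pi_Wf$ unchanged. Following a shortest sequence of moves from $v$ to $v'$ gives
$$
|f(v)-f(v')|\le2\sum_{s\in\mathcal A^{n+1}}\sum_{W\subset I}|f-\Pi_Wf|(v^s),
$$
where $v^s$ is $v$ with $I$ overwritten by $s$. Each $v^s$ is $d^{n+1}B$-spread, so Eq. (B1) follows. The same argument with $\mathcal N$ covers a change of the last letter.

**A random erasure path.** Start from a uniform word $w$. After $j$ letters have been erased, the word will have the form
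$$
w_1\cdots w_{L-j}\;z_1\cdots z_{\lfloor j/n\rfloor}\;\mathtt e^{\,j\bmod n},
$$
with independent uniform blocks $z_i\in\mathcal V_n$.

To erase the next letter, carry it to the right through one block at a time and then through the trailing vacancies. Then replace it by $\mathtt e$. Whenever $n$ trailing vacancies accumulate, replace them by a fresh uniform element of $\mathcal V_n$.

The path has $O(L^2)$ steps, each covered by Eq. (B1). Every intermediate word is $B$-spread with $B=d^n\kappa_n^{-L/n}$, and the final word is independent of $w$. The triangle inequality gives
$$
{\rm Var}f\le C_nL^4\kappa_n^{-L/n}\,\delta^2.\tag{B2}
$$

**Contraction.** One time step is a product of orthogonal projections $P_{r+1}\cdots P_1$, one for each layer and one for the bath. Put $f^{(0)}=f$ and $f^{(i)}=P_if^{(i-1)}$. The variance lost in this step is
$$
\Delta^2=\sum_i\|f^{(i)}-f^{(i-1)}\|^2 .
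$$
Since $f^{(i)}$ lies in the range of $P_i$, we have $\|f-P_if\|\le\|f-f^{(i)}\|\le\sqrt{r+1}\,\Delta$. For a gate in layer $i$, $\|f-\Pi_Wf\|\le\|f-P_if\|$. Thus $\delta^2\le(r+1)\Delta^2$.

By Eq. (B2), each step removes at least a fraction $c_nL^{-4}\kappa_n^{L/n}$ of the variance. The initial density has variance at most $d^L$, which proves the theorem. ∎

## Appendix C: Optimality of the exponent $4/Q$

Let $G$ be a torsion-free cocompact lattice in real hyperbolic space $\mathbb H^{Q+1}$. Such lattices exist in every dimension [17]. The boundary is the sphere $S^Q$, which has conformal dimension $Q$.

Fix an origin $o$, identify $g\in G$ with $go$, and write $|x|={\rm dist}(o,x)$. Let $\gamma(x)\in G$ be a nearest orbit point, chosen measurably, and fix $D$ with ${\rm dist}(x,\gamma(x))\le D$ for all $x$. For large $R$, take
$$
\mathcal A=\{g:|g|\le R\},\qquad r=3,\qquad R'=R-4D-1 .
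$$
In this appendix $c$ and $C$ depend only on the lattice, while $C_R$ may also depend on $R$. Volume comparison gives $ce^{QR}\le d\le Ce^{QR}$.

We will prove that
$$
\rho\le CR\,e^{-QR/2},\qquad t_{\rm th}\le C_R(CR)^Le^{2RL}.\tag{C1}
$$
By Lemma 1, these imply
$$
\limsup_{L\to\infty}\frac{\ln t_{\rm th}}{\ln\Lambda_L}\le\frac{2R+\ln(CR)}{QR/2-\ln(CR)} .
$$
The right side tends to $4/Q$ as $R\to\infty$, which gives Theorem 1(b).

### 1. Heat kernel

Put $h(x)=e^{-Q|x|/2}$. In terms of the Gromov product at $o$, we have $|ga|=|g|+|a|-2(g^{-1}|a)$.

Fix integers $0\le l\le m\le R$, and consider the letters with $\lfloor|a|\rfloor=m$ and $\lfloor(g^{-1}|a)\rfloor=l$. By thinness of triangles, they lie within distance $m-l+C$ of the point of $[o,g^{-1}]$ at distance $l$ from $o$. There are thus at most $Ce^{Q(m-l)}$ of them. Each has $h(ga)/h(g)\le Ce^{Q(l-m/2)}$.

Summing over $l$ and $m$ and dividing by $d$ gives $Ph\le\lambda h$, with $\lambda=CRe^{-QR/2}$. Since $\nu_0\le h$, we obtain
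$$
\nu_k(g)\le\lambda^kh(g).\tag{C2}
$$
In particular $\rho\le\lambda$, the first bound in Eq. (C1).

### 2. Straight words

For $x\in\mathbb H^{Q+1}$, let $x_i$ be the point of $[o,x]$ at distance $\min(iR',|x|)$ from $o$. For $j\ge|x|/R'$, let $u_j(x)$ be the word with letters $\gamma(x_{i-1})^{-1}\gamma(x_i)$, $1\le i\le j$. Its product is $\gamma(x)$, and increasing $j$ only appends vacancies.

Suppose that ${\rm dist}(x,y)\le2D+1$ and $j\ge\max(|x|,|y|)/R'$. With $s=\gamma(x)^{-1}\gamma(y)$, we claim that
$$
u_j(x)\,s\sim u_j(y)\,\mathtt e .\tag{C3}
$$
Projection onto a ball does not increase distances, so ${\rm dist}(x_i,y_i)\le2D+1$. Replace the vertices $\gamma(x_i)$ of the path by $\gamma(y_i)$, in increasing order of $i$. Consecutive vertices stay within distance $R'+4D+1=R$. Each replacement is therefore a two-site move, which proves Eq. (C3).

Next, if $L\ge kR/R'+5$, then
$$
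w_1\cdots w_k\,\mathtt e^{L-k}\sim u_L(X_k).\tag{C4}
$$
We absorb the letters one at a time. To absorb $w_i$, set $j=\lceil iR/R'\rceil$, and move a point $x$ along $[X_{i-1},X_i]$ in steps of length at most one. We keep the word in the form
$$
u_j(x)\,\mathtt e\,b\,b'\,w_{i+1}\cdots w_k,
$$
followed by vacancies, where the letters $b,b'$ have product $\gamma(x)^{-1}X_i$. Such letters exist because this element has length at most $R+D$.

A step from $x$ to $y$ consists of a three-site move $\mathtt e\,bb'\leftrightarrow s\,\tilde b\tilde b'$ followed by Eq. (C3). At the end of the segment, $bb'\sim\mathtt{ee}$. The number of sites used is at most $j+3+k-i\le kR/R'+4$. This proves Eq. (C4), and also shows that the moves present $G$.

### 3. Edges supplied by the bath

Let $L$ be large, and let $k$ be the largest integer with $kR/R'+5\le L$. Then $L-k\le CL/R+C$. Put $T=kR+D$. For $f$ constant on sectors and $|g|\le T+D$, define $\bar f(g)=f(u_L(g))$.

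Call $g,g'$ *neighbors* if both have length at most $T+D$ and ${\rm dist}(g,g')\le2D+1$. For such a pair, let $s=g^{-1}g'$ and $j=\lceil(|g|+2D+1)/R'\rceil\le L-1$. By Eq. (C3), every $z\in\mathcal V_{L-1-j}$ satisfies
$$
f(u_j(g)\,z\,\mathtt e)=\bar f(g),\qquad f(u_j(g)\,z\,s)=\bar f(g').
$$
Different triples $(g,g',z)$ give different words $u_j(g)zs$.

Concatenating pairs $aa^{-1}$ shows that $|\mathcal V_n|\ge d^{(n-1)/2}$. The pair $(g,g')$ therefore has weight at least $d^{-1-(L+j)/2}$ on the left side of Eq. (1). Since $d\le Ce^{QR'}$ and $j\le|g|/R'+2$, this weight is at least $C_R^{-1}C^{-L}e^{-QRL/2}h(g)$. Hence
$$
\mathcal D:=\sum_{g,g'\ {\rm neighbors}}h(g)\,[\bar f(g)-\bar f(g')]^2\le C_RC^Le^{QRL/2}\,\mathcal E(f).\tag{C5}
$$

### 4. A weighted Poincaré inequality

This step is a weighted analogue of the Poincaré inequalities on hyperbolic balls studied in Ref. [18].

On the ball $|x|\le T$, put $\phi=\bar f\circ\gamma$. Let $\Gamma(x)$ be the maximum of $|\bar f(\gamma(x))-\bar f(g')|$ over the neighbors $g'$ of $\gamma(x)$. Then $|\phi(x)-\phi(y)|\le\Gamma(x)$ for points of the ball at distance at most one.

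Use polar coordinates $(\tau,\theta)$, with $d\theta$ normalized. Let $\|\cdot\|_\omega$ be the $L^2$ norm on the ball for the measure
$$
\omega(\tau)\,d\tau\,d\theta,\qquad\omega(\tau)=e^{-Q\tau/2}\sinh^Q\tau .
$$
This measure is a constant multiple of $h(x)\,dx$, so $\|\Gamma\|_\omega^2\le C\mathcal D$.

First move radially outwards in unit steps:
$$
|\phi(\tau,\theta)-\phi(T,\theta)|\le\sum_{0\le i\le T-\tau}\Gamma(\tau+i,\theta).
$$
Because $\omega$ is increasing, this gives $\|\phi-\phi(T,\cdot)\|_\omega\le(T+1)\|\Gamma\|_\omega$.

Next take independent uniform directions $\theta,\theta'$. Divide the shorter arc between them into $n=\lceil2\pi e^T\rceil$ equal parts. By rotation invariance, each division point $\theta_i$ is uniform.

For $\tau\in[T-\frac12,T]$, both $(T,\theta_i)$ and $(T,\theta_{i+1})$ lie within distance one of $(\tau,\theta_i)$. Therefore $|\phi(T,\theta)-\phi(T,\theta')|\le2\sum_{i<n}\Gamma(\tau,\theta_i)$. Squaring and averaging over $\theta$, $\theta'$ and $\tau$ gives
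$$
{\rm Var}_\theta\,\phi(T,\theta)\le8n^2\|\Gamma\|_\omega^2\big/\omega(T-\tfrac12).
$$

The ball has measure at most $CT\omega(T-\frac12)$. If $\phi_*$ is the mean of $\phi(T,\cdot)$, the radial and angular estimates combine to give $\|\phi-\phi_*\|_\omega^2\le CT^2e^{2T}\mathcal D$.

For $|g|\le kR$, the cell $\gamma^{-1}(g)$ lies in the ball and has volume at least $c$. Thus
$$
\sum_{|g|\le kR}h(g)\,[\bar f(g)-\phi_*]^2\le CT^2e^{2T}\,\mathcal D .\tag{C6}
$$

### 5. Conclusion

By Eq. (C4), $f_k=\bar f(X_k)$. Combine Eqs. (C2), (C5) and (C6), and use $T\le RL$ and $R(L-k)\le CL+CR$. The result is
$$
\|f_k-\phi_*\|^2\le C_RC^L\lambda^ke^{QRL/2}e^{2RL}\,\mathcal E(f)\le C_R(CR)^Le^{2RL}\,\mathcal E(f).
$$
Lemma 2 and $\kappa_j\ge d^{-j}$ also give
$$
\|f-f_k\|^2\le2dL^2d^{L-k}\,\mathcal E(f)\le C_RC^L\,\mathcal E(f).
$$
Hence ${\rm Var}f\le C_R(CR)^Le^{2RL}\mathcal E(f)$ for every $f$ that is constant on sectors. Equation (5) and $V_0\le d^L$ now give the second bound in Eq. (C1). ∎

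## Appendix D: Linear groups and actions on hyperbolic spaces

We prove Corollary 2. If the dynamics is not exponentially fragmented, Lemma 1 and Theorem 2(c) give $t_{\rm th}\le e^{o(L)}$. Otherwise $G$ is non-amenable, and it suffices to verify Lemma 4 with an exponentially small $\epsilon_L$.

**Linear groups.** A non-amenable group is not virtually solvable. By a theorem of Margulis and Soifer, stated in Sec. 2 of Ref. [19], $G$ then has a strongly irreducible and contracting representation in $SL(V)$ over a local field, with $\dim V\ge2$.

For such a representation there is a random point $Z\in\mathbb P(V)$, whose law has no atoms, such that
$$
\mathbb E\,{\rm dist}(X_ny,Z)\le Ce^{-cn}
$$
for each $y\in\mathbb P(V)$ [19, Sec. 4]. Here the projective distance is bounded by one. The map $\mathbf f(g)=gy$ therefore has the required properties.

**Actions on hyperbolic spaces.** Fix a base point $o$. For small $\varepsilon>0$, the usual chain construction [8] gives a metric on the orbit $Go$ that is comparable to $e^{-\varepsilon(x|y)_o}$ for $x\ne y$. Let $\mathbf f(g)=go$, viewed in the completion of this metric. Sequences tending to the Gromov boundary converge in the completion, and different boundary points give different limits.

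Maher and Tiozzo [20, Theorems 1.1 and 1.2] proved two facts. First, $X_no$ converges almost surely to a boundary point whose law has no atoms. Second, its distance from $o$ in the original metric exceeds $\ell n$, for some $\ell>0$, except with exponentially small probability.

The Gromov product $(X_no|X_{n-1}o)_o$ differs from that distance by a bounded amount. Hence $\epsilon_n$ is exponentially small, and Lemma 4 applies. ∎
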